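# A short proof of the Liu–Tringali rigidity theorem for finitary power semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tringali proved that an additive subgroup of $\mathbb Q$ is determined, among all semigroups, by its semigroup of non-empty finite subsets. Their proof uses the Evertse–Schlickewei–Schmidt theorem. We give a half-page proof from first principles: if the theorem failed, an equation with at most two solutions would have three. The same idea extends the theorem to every cancellative semigroup. In particular, it proves the conjecture of Liu and Tringali for arbitrary groups.

## 1. Introduction

All semigroups are non-empty. For a semigroup $S$, let $\mathcal P(S)$ be the semigroup of non-empty subsets of $S$ under the product $XY=\{xy:x\in X,\ y\in Y\}$. Let $\mathcal P_{\rm fin}(S)$ be its subsemigroup of finite sets. When $S$ is written additively, we write $X+Y$ instead of $XY$.

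**Theorem A** (Liu and Tringali [3, Theorem 1.4]). *Let $H$ be an additive subgroup of $\mathbb Q$ and let $K$ be any semigroup. If $\mathcal P_{\rm fin}(H)\cong\mathcal P_{\rm fin}(K)$, then $H\cong K$.*

### Previous work

The proof in [3] is the only one I know of in the literature. It has five ingredients:

- a splitting $K\cong L\times H$;
- a bound on the sizes of the powers of a certain subset of $K$;
- a family of set equations whose solutions are counted by the Fibonacci numbers;
- an inclusion–exclusion formula expressing these counts as short signed sums of powers of $2$;
- the Evertse–Schlickewei–Schmidt theorem [1], which shows that only finitely many Fibonacci numbers have such expressions.

The same paper proves that $\mathcal P(H)\cong\mathcal P(K)$ implies $H\cong K$ for every group $H$ and semigroup $K$ [3, Theorem 1.3]. It conjectures the finitary analogue for all groups [3, Section 5].

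More is known when *both* semigroups are assumed to lie in a given class. Shafer [5] treated groups. Isomorphisms between the semigroups $\mathcal P(\cdot)$, or between the semigroups $\mathcal P_{\rm fin}(\cdot)$, are known to preserve singletons when both underlying semigroups are:

- cancellative and commutative (Tringali [6]);
- inverse semigroups (Liu and Tringali [4]);
- cancellative (Li, Tringali and Wang [2, Corollary 3.3]).

These results do not cover Theorem A, whose difficulty is that nothing is assumed about $K$.

### What is new

Section 2 gives a complete proof of Theorem A that relies on no outside result. It replaces the five ingredients above with the inspection of one equation. Section 3, which is not needed for Theorem A, proves the following stronger result.

**Theorem B.** *Let $H$ be a cancellative semigroup and let $K$ be any semigroup. Every isomorphism $\mathcal P_{\rm fin}(K)\to\mathcal P_{\rm fin}(H)$, and every isomorphism $\mathcal P(K)\to\mathcal P(H)$, maps the singletons bijectively onto the singletons. It therefore induces an isomorphism $K\cong H$.*

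Theorem B contains both rigidity theorems of [3] and proves the conjecture made there. It also removes the hypothesis on $K$ from [2, Corollary 3.3].

### Sources of the ideas

Tringali and Yan [7, proof of Theorem 3.2] used the fact that $Y\{1,y\}=\{1,y\}^3$ has two solutions when $y$ has infinite order. This equation reappears in [3, Proposition 3.2]. Producing a third solution by deleting a point, and detecting singletons in this way, is due to Li, Tringali and Wang [2, Lemma 2.1 and Proposition 2.3]. I reprove that step below.

Their two-solution count [2, Lemma 2.2] assumes cancellativity, so it is not available in $K$. The new observation is that no cancellativity is needed if the coefficient of the equation is $\{1,y\}$, where $y$ is the very element being tested. Every solution then consists of powers of $y$, and the rest of $K$ plays no role. Theorem B uses two further devices: a substitute for a missing identity element, and a second test equation for idempotents.

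## 2. Proof of Theorem A

Write $K$ multiplicatively, and let $g\colon\mathcal P_{\rm fin}(K)\to\mathcal P_{\rm fin}(H)$ be an isomorphism.

**Step 1: $K$ is a monoid.** The set $E=g^{-1}(\{0\})$ satisfies $E\{x\}=\{x\}=\{x\}E$ for all $x\in K$. So every element of $E$ is an identity of $K$. Hence $K$ is a monoid and $E=\{1\}$.

**Step 2: $g$ maps singletons to singletons.** Let $y\in K$ and $A=g(\{y\})$, and suppose that $|A|\ge2$. The set $g(\{y^n\})=A+\dots+A$ has diameter $n(\max A-\min A)$, so the powers $1,y,y^2,\dots$ are distinct. Consider the equation

$$\{1,y\}\,Y=\{y,y^2,y^3,y^4\},\qquad Y\in\mathcal P_{\rm fin}(K).\tag{1}$$

A solution $Y$ is contained in the right-hand side, because $Y\subseteq\{1,y\}Y$. It omits $y^4$, because $y^5$ is not on the right. It must then contain $y$ and $y^3$, in order to produce $y$ and $y^4$. So (1) has **at most two** solutions, namely $\{y,y^3\}$ and $\{y,y^2,y^3\}$.

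Put $D=g(\{1,y\})$. The sets $g(\{1,y^2\})$ and $g(\{1,y,y^2\})$ are distinct. Call them $P$ and $Q$, in an order for which there is some $q\in Q\setminus P$. Since

$$\{1,y\}\{1,y^2\}=\{1,y\}\{1,y,y^2\}=\{1,y,y^2,y^3\},$$

we have $D+P=D+Q$, and $g$ maps the solutions of (1) bijectively onto those of

$$D+X=D+P+A,\qquad X\in\mathcal P_{\rm fin}(H).\tag{2}$$

One solution of (2) is $Z=(P\cup Q)+A$. For each $a\in A$, the set $Z_a=Z\setminus\{q+a\}$ is another. Indeed, $Z_a$ contains $P+a$, so deleting $q+a$ removes nothing from $D+Z$:

$$D+q+a\ \subseteq\ D+Q+a\ =\ D+P+a\ \subseteq\ D+Z_a.$$

The points $q+a$ are distinct elements of $Z$. Since $|A|\ge 2$, equation (2) has **at least three** solutions, a contradiction.

**Step 3: conclusion.** For every $y\in K$, the singleton $g(\{y\})$ is invertible in $\mathcal P_{\rm fin}(H)$. Hence $\{y\}Y=Y\{y\}=\{1\}$ for some $Y$, and so $K$ is a group. In the finitary power semigroup of a group, the invertible elements are exactly the singletons, because $|XY|\ge|X|$. Therefore $g$ restricts to an isomorphism between the two groups of singletons, and $K\cong H$. $\qquad\blacksquare$

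## 3. Proof of Theorem B

Let $\mathcal F$ stand for either $\mathcal P$ or $\mathcal P_{\rm fin}$, and let $g\colon\mathcal F(K)\to\mathcal F(H)$ be an isomorphism. Both semigroups are now written multiplicatively. Fix an element $h\in H$. The deletion argument of Step 2 takes the following form.

**Lemma.** *Let $y\in K$. Suppose that two distinct sets $U,V\in\mathcal F(K)$ satisfy $U\cup yU=V\cup yV$, and call this common set $W$. If the equation*

$$Y\cup yY=Wy\tag{3}$$

*has at most two solutions $Y\in\mathcal F(K)$, then $g(\{y\})$ is a singleton.*

*Proof.* Put $C=g^{-1}(\{h\})$ and $B=C\cup Cy$. Then $BY=C(Y\cup yY)$ for every $Y\in\mathcal F(K)$, and in particular $BU=BV=CW$. Since $\{h\}$ can be cancelled on the left in $\mathcal F(H)$, the set $C$ can be cancelled on the left in $\mathcal F(K)$. So (3) is equivalent to $BY=BUy$.

Put $A=g(\{y\})$, $D=g(B)$, $P=g(U)$ and $Q=g(V)$. Exchanging $U$ and $V$ if necessary, choose $q\in Q\setminus P$. We have $DP=DQ$, and $g$ maps the solutions of (3) bijectively onto the solutions $X\in\mathcal F(H)$ of

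$$DX=DPA.$$

One solution is $Z=(P\cup Q)A$. For $a\in A$, right cancellation gives $qa\notin Pa$. So the set $Z_a=Z\setminus\{qa\}$ contains $Pa$, and in particular it is non-empty. It is also a solution, because

$$Dqa\subseteq DQa=DPa\subseteq DZ_a.$$

By left cancellation, the points $qa$ with $a\in A$ are distinct elements of $Z$. There are thus at least $1+|A|$ solutions, which forces $|A|=1$. $\qquad\square$

Now let $y\in K$ and $A=g(\{y\})$. We show that $A$ is a singleton.

**Case 1: the powers $y,y^2,\dots$ are distinct.** Take $U=\{y,y^3\}$ and $V=\{y,y^2,y^3\}$, so that $W=\{y,y^2,y^3,y^4\}$. Equation (3) reads

$$Y\cup yY=\{y^2,y^3,y^4,y^5\}.$$

A solution lies in the right-hand side, omits $y^5$, and therefore contains $y^2$ and $y^4$. So there are at most two solutions, and the Lemma applies.

**Case 2: $y^2=y$.** If $yz=z$ for every $z\in K$, then $\{y\}$ is a left identity of $\mathcal F(K)$. Hence $A\{h\}=\{h\}$, and $|A|=1$ by cancellation.

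Otherwise choose $z\in K$ with $yz\ne z$. Take $U=\{z\}$ and $V=\{z,yz\}$, so that $W=\{z,yz\}$. Equation (3) reads

$$Y\cup yY=\{zy,\ yzy\}.$$

Every solution is a non-empty subset of the right-hand side. If that side has two elements, then $\{yzy\}$ is not a solution, since $y\cdot yzy=yzy$. So there are at most two solutions, and the Lemma applies.

**Case 3: two powers of $y$ coincide.** Then some power $y^n$ with $n\ge1$ is idempotent. By Case 2, the set $A^n=g(\{y^n\})$ is a singleton. Cancellation gives $|A|\le|A^n|=1$.

We can therefore define $\varphi\colon K\to H$ by $g(\{y\})=\{\varphi(y)\}$. This map is an injective homomorphism, so $K$ is cancellative too. What we have proved now applies to $g^{-1}$, with the roles of $H$ and $K$ exchanged. Thus $g^{-1}$ also maps singletons to singletons, and $\varphi$ is surjective. $\qquad\blacksquare$

**Remark.** The assertion about singletons needs cancellation on both sides. Suppose that $|H|\ge2$ and $xy=y$ for all $x,y\in H$. Then $H$ is left cancellative. But $XY=Y$ for all non-empty $X,Y\subseteq H$, so every permutation of $\mathcal F(H)$ is an automorphism.

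## References

1. J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, *Linear equations in variables which lie in a multiplicative group*, Ann. of Math. (2) **155** (2002), 807–836.
2. L. Li, S. Tringali and C. Wang, *On cancellativity and power semigroups*, arXiv:2611.40845 (2026).
3. S. Liu and S. Tringali, *Power semigroups and two rigidity theorems for groups*, arXiv:2606.01917 (2026).
4. S. Liu and S. Tringali, *Kobayashi's problem for power semigroups of inverse semigroups* (also listed as *On inverse semigroups and their power semigroups*), arXiv:2610.29525 (2026).
5. J. Shafer, *Note on power semigroups*, Math. Japon. **12** (1967), 32.
6. S. Tringali, *On the isomorphism problem for power semigroups*, arXiv:2402.11475 (2024).
7. S. Tringali and W. Yan, *Torsion groups and the Bienvenu–Geroldinger conjecture*, arXiv:2601.19592 (2026).
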